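# Describing the Migdal effect in crystals beyond the incoherent approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions of the Migdal effect in semiconductors add the excitation probabilities of individual nuclei and discard their interference. We restore the interference and bound it for arbitrary electronic structure and lattice potential. For a heavy mediator and the standard halo, the relative error of the orientation-averaged single-ion spectrum is at most $(m_*/m_\chi)^4/(1-\omega/\omega_0)$ at electronic energies $\omega<\omega_0=0.87\,\mathrm{eV}\,(m_\chi/\mathrm{MeV})$. Here $m_*=3.3$ MeV for silicon and $5.0$ MeV for diamond. For a light mediator the bound falls only as $1/\ln m_\chi$. Neither scaling can be improved without input on the electronic response. Near 1 MeV the single-ion formula fails. At the band edge of GaAs the Migdal effect becomes Bragg diffraction: the threshold mass rises from 0.46 to 0.87 MeV, the rate at 1 MeV drops by a factor of five, and just above threshold it can be switched off by turning the crystal.

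## I. Introduction

Dark matter (DM) lighter than a GeV gives a nucleus too little energy to be seen in most detectors. The Migdal effect, in which the kicked nucleus excites an electron, makes such collisions observable [1]. Semiconductors are especially useful because of their small gaps, and silicon data now constrain DM–nucleus scattering down to MeV masses [2].

Liang, Mo, Zheng and Zhang [3] and Knapen, Kozaczuk and Lin [4] treated the effect in a crystal as bremsstrahlung from one recoiling ion. Their rate is proportional to $\mathcal F(\omega)/\omega^4$, where $\mathcal F$ is a Brillouin-zone average of the inverse dielectric matrix. The binding of the ion was later included for a harmonic lattice [5] and, through an effective Hamiltonian, for a general lattice [6]. That Hamiltonian has been rederived from the Born–Oppenheimer expansion [7] and extended to general DM operators [8]. Directional effects were studied in Ref. [9].

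One approximation has remained uncontrolled. The amplitudes of Refs. [5–8] are sums over all nuclei, but the single-ion spectrum follows from them only when the cross terms are dropped. Ref. [6] takes this incoherent approximation to hold down to 1 MeV, while Ref. [5] notes that it needs further study near that mass. To our knowledge its error has never been bounded.

Interference has been examined in related problems. It is included in the molecular Migdal effect [10], and it has been tested for phonon production without ionization [11, 12]. The closest precedent for our approach is the work of Placzek, Nijboer and Van Hove [13], who expressed the asymptotic interference correction to neutron cross sections as a lattice sum.

In this study we derive inequalities, valid at finite DM mass, between the full Migdal rate and the single-ion rate. They use only the positions of the nuclei and the positivity of the electronic response, so they include all many-body effects. One of them uses the majorant method of the large sieve [14, 15].

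Sec. II gives the coherent rate and the bounds. Sec. III applies them to diamond, silicon and GaAs, and Sec. IV concludes. The derivations are in the Appendix.

## II. Electronic excitation by a lattice of nuclei

### A. A general formula including interference

Let the DM transfer momentum $\mathbf q$, while the electrons go from their ground state to a many-body state $n$ of energy $\omega_n$ and the lattice goes from $\lambda$ to $\lambda'$. When $\omega_n$ is large compared with the energy given to the lattice, the amplitude is, up to a phase [6, 7],

$$
\mathcal M=\frac{V_{\chi N}(q)}{m_N\omega_n^2}\,\langle\lambda'|\sum_I e^{i\mathbf q\cdot\mathbf x_I}\,\mathbf q\cdot\mathbf f_{In}|\lambda\rangle,\qquad
\mathbf f_{In}=-\langle n|\nabla_I V_{eN}|0\rangle .\tag{2.1}
$$

Here $\mathbf x_I$ is the position of nucleus $I$, $V_{eN}$ is the electron–nucleus potential, and $|V_{\chi N}|^2=\pi A^2\sigma_{\chi n}F_{\rm med}^2(q)/\mu_{\chi n}^2$. The mediator form factor is 1 for a heavy mediator and proportional to $q^{-2}$ for a light one. The vectors $\mathbf f_{In}$ may depend on the nuclear positions in any way. Since $A/m_N$ is essentially the same for all nuclei, compounds are covered too.

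We make two assumptions:

1. The amplitude is Eq. (2.1).
2. The lattice energy is neglected in the DM kinematics. The recoil energy $q^2/2m_N$ is smaller than $q^2/2m_\chi$ by $m_\chi/m_N$.

Define the kinematic weight and the force spectrum,

$$
w(\mathbf q)=F_{\rm med}^2\int d^3v\,f_\chi(\mathbf v)\,\delta\Big(\omega-\mathbf q\cdot\mathbf v+\frac{q^2}{2m_\chi}\Big),\qquad
D^{ab}_{IJ}=\sum_n f^{a*}_{In}f^b_{Jn}\,\delta(\omega-\omega_n).\tag{2.2}
$$

The matrix $D$ is positive semidefinite. The golden rule and completeness of the states $\lambda'$ give the spectrum $\mathcal R=dR/d\omega$:

$$
\mathcal R=\mathcal C\sum_{I,J}\big\langle K_{ab}(\mathbf x_J-\mathbf x_I)\,D^{ab}_{IJ}\big\rangle,\qquad
K_{ab}(\mathbf x)=\int d^3q\,w(\mathbf q)\,q_aq_b\,e^{i\mathbf q\cdot\mathbf x}.\tag{2.3}
$$

Here $\mathcal C=\rho_\chi A^2\sigma_{\chi n}/(4\pi m_\chi\mu_{\chi n}^2m_N^2\omega^4)$, and the brackets average over the initial nuclear positions.

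The single-ion spectrum $\mathcal R_0$ keeps only the terms $I=J$. After averaging over crystal orientations, or at any orientation if the sites have cubic symmetry,

$$
\mathcal R_0=\mathcal C\,\kappa\sum_I\langle\mathrm{tr}\,D_{II}\rangle,\qquad
\kappa=\frac13\int d^3q\,q^2w=\frac{2\pi}{3}\int_0^\infty q^3h(q)\,dq .\tag{2.4}
$$

The angular average of $w$ is $h(q)/2q$, with

$$
h(q)=F_{\rm med}^2\,\eta\Big(\frac\omega q+\frac q{2m_\chi}\Big),\qquad \eta(v)=\int_v^\infty\frac{P(v')}{v'}\,dv',\tag{2.5}
$$

where $P$ is the DM speed distribution in the laboratory.

### B. Coherent Migdal effect with the dielectric matrix

Nuclei vibrate with amplitude $u\approx0.05\,$Å $\approx(40\ \mathrm{keV})^{-1}$. In this subsection we work to leading order in $u$ and place them at their lattice sites. Let the unit cell have volume $\Omega$ and $n_b$ nuclei at positions $\boldsymbol\tau_\nu$. For an elemental crystal with $N_T$ ions of charge $Z_{\rm ion}$, Eq. (2.3) becomes (Appendix 1)

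$$
\mathcal R=\frac{\rho_\chi}{m_\chi}\frac{2A^2\sigma_{\chi n}Z_{\rm ion}^2\alpha N_T}{3\mu_{\chi n}^2\Omega\, m_N^2\,\omega^4}\int\frac{d^3q}{2\pi}\,q^2w(\mathbf q)\,\mathcal F(\mathbf q,\omega),\tag{2.6}
$$

$$
\mathcal F(\mathbf q,\omega)=\frac3{n_b}\sum_{\mathbf G,\mathbf G'}(\hat{\mathbf q}\cdot\hat{\mathbf Q})(\hat{\mathbf q}\cdot\hat{\mathbf Q}')\,b^*(\mathbf q-\mathbf Q)\,b(\mathbf q-\mathbf Q')\,\mathrm{Im}\big[-\tilde\epsilon^{-1}_{\mathbf G\mathbf G'}(\mathbf k,\omega)\big].\tag{2.7}
$$

Here $\mathbf k$ is $\mathbf q$ reduced to the first Brillouin zone, $\mathbf Q=\mathbf k+\mathbf G$, $\mathbf Q'=\mathbf k+\mathbf G'$, and $b(\mathbf K)=\sum_\nu e^{i\mathbf K\cdot\boldsymbol\tau_\nu}$. The matrix $\tilde\epsilon$ is the symmetrized dielectric matrix, and Im denotes the anti-Hermitian part.

The result of Ref. [3] is Eq. (2.6) with $\mathcal F(\mathbf q,\omega)$ replaced by $\mathcal F(\omega)$. The difference is that the crystal momentum of the excitation is now fixed by the DM instead of being integrated over. Eq. (2.7) corresponds to the zero-phonon part of Eq. (3.7) of Ref. [6], before the approximations subsequently made there.

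Much can be said without computing $\tilde\epsilon$. Define the $3n_b\times3n_b$ matrix

$$
M(\mathbf k)=\frac{(2\pi)^3}{\Omega\,\kappa}\sum_{\mathbf Q=\mathbf k+\mathbf G}w(\mathbf Q)\,\xi(\mathbf Q)\,\xi(\mathbf Q)^\dagger,\qquad \xi_{\nu a}(\mathbf Q)=Q_a\,e^{i\mathbf Q\cdot\boldsymbol\tau_\nu},\tag{2.8}
$$

which depends only on the lattice and on $w$. For elemental and compound crystals alike,

$$
\inf_{\mathbf k}\lambda_{\min}[M(\mathbf k)]\;\le\;\frac{\mathcal R}{\mathcal R_0}\;\le\;\sup_{\mathbf k}\lambda_{\max}[M(\mathbf k)],\tag{2.9}
$$

where $\mathbf k$ runs over the crystal momenta of the excitations of energy $\omega$. For the orientation-averaged rate, these bounds are the best possible over all positive, lattice-periodic $D$.

### C. Bounds on the single-ion formula

The following results need neither periodicity nor small vibrations. Define

$$
\Lambda=\frac{\big\langle\sum_I\mathrm{tr}\,D_{II}\sum_{J\ne I}|\mathbf x_J-\mathbf x_I|^{-4}\big\rangle}{\big\langle\sum_I\mathrm{tr}\,D_{II}\big\rangle}.\tag{2.10}
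$$

For a diamond or zincblende lattice with bond length $d$, $\Lambda=10.233/d^4$, up to vibrational corrections of relative order $u^2/d^2$.

**Main bound.** Let $h$ have compact support in $(0,\infty)$, with $h'$ continuous and $h''$ of bounded variation. Then the orientation-averaged rate obeys (Appendix 2)

$$
\boxed{\;\left|\frac{\mathcal R}{\mathcal R_0}-1\right|\;\le\;3\Lambda\;\frac{\mathrm{Var}\big[(q^3h)''/q\big]}{\int_0^\infty q^3h\,dq}\;}\tag{2.11}
$$

where Var is the total variation on $(0,\infty)$. This holds for any mediator.

For a heavy mediator the right side is controlled by the halo alone. Let a bar denote a halo average, and put $\omega_0=m_\chi\overline{v^3}/2\overline v$. For $\omega<\omega_0$ (Appendix 3),

$$
\left|\frac{\mathcal R}{\mathcal R_0}-1\right|\le\frac{3\Lambda}{4m_\chi^4}\,\frac{12\,\eta(0)+15\,\mathrm{Var}[P]+3\,\mathrm{Var}[vP']}{\overline{v^3}\,(1-\omega/\omega_0)}.\tag{2.12}
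$$

For a light mediator, Eq. (2.11) instead falls as $1/\ln m_\chi$ at fixed $\omega$.

**Optimality.** Take the standard halo and any $\omega$ outside a discrete set. At large $m_\chi$, the largest deviation allowed by Eq. (2.9) is at least $c/m_\chi^4$ for a heavy mediator and $c/\ln m_\chi$ for a light one, with $c>0$ (Appendix 4). Both scalings are therefore sharp.

**Fixed orientation.** Take a heavy mediator, sites of cubic symmetry, and a Maxwellian halo without escape cutoff, with dispersion parameter $v_0$ and Earth speed $v_e$. For every orientation and $\omega<\omega_0$ (Appendix 5),

$$
\left|\frac{\mathcal R}{\mathcal R_0}-1\right|\le\frac{47\,\Lambda\,e^{4v_e^2/3v_0^2}}{m_\chi^4\,v_0\,\overline{v^3}\,(1-\omega/\omega_0)}.\tag{2.13}
$$

Since $\mathcal R_0$ is independent of orientation here, this also limits the daily modulation caused by the crystal.

**Arbitrary halos.** Suppose that no two nuclei come closer than $d$. Let $W_-\le w\le W_+$, where $q^2W_\pm$ are integrable and the Fourier transforms of $W_\pm$ are supported in $|\mathbf x|\le d$. Then (Appendix 6)

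$$
\mathcal R_0[W_-]\le\mathcal R\le\mathcal R_0[W_+],\tag{2.14}
$$

where $\mathcal R_0[W]$ is the single-ion rate computed with $W$ in place of $w$. For the orientation average this gives

$$
\left|\frac{\mathcal R}{\mathcal R_0}-1\right|\le\Big(\frac2d\Big)^5\,\frac{\int U(qd/2)\,\big|d(h/q)\big|}{\int q^3h\,dq},\qquad
U(x)=\frac{\pi x^2}{j_1^2+j_2^2-4j_1j_2/x},\tag{2.15}
$$

with $j_l=j_l(x)$ the spherical Bessel functions. For a heavy mediator this is $O(1/m_\chi)$ for every halo with bounded speeds, including a cold stream.

Eq. (2.14) does not depend on assumptions 1 and 2. It also holds between the exact coherent and incoherent golden-rule rates, for any choice of final states, provided the initial state confines the nuclei to regions at least $d$ apart.

## III. Constants and results

### A. Diamond and silicon

We use the halo of Ref. [3], with $v_0=220$, $v_e=230$ and $v_{\rm esc}=544$ km/s. For $v<v_{\max}=v_{\rm esc}+v_e$,

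$$
P(v)=\frac{v}{\sqrt\pi\,v_0v_eN_{\rm esc}}\Big[e^{-(v-v_e)^2/v_0^2}-e^{-\min(v+v_e,\,v_{\rm esc})^2/v_0^2}\Big],\qquad N_{\rm esc}=0.9934 .\tag{3.1}
$$

The constants in Eq. (2.12) follow from this elementary function. In units $v_0=1$:

- The moments are $\eta(0)=0.826$, $\overline v=1.492$ and $\overline{v^3}=4.84$.
- $P$ has one maximum, $0.669$, near $v=1.41$.
- $vP'$ rises to $0.633$ near $v=0.92$, falls to $-1.296$ near $v=2.14$, and returns to zero. Its two small jumps follow the direction of the monotone piece in which they lie.

The combination in the numerator of Eq. (2.12) is thus below 42, and

$$
\left|\frac{\mathcal R}{\mathcal R_0}-1\right|\le\frac{(m_*/m_\chi)^4}{1-\omega/\omega_0},\qquad m_*=\frac{2.86}{v_0d},\qquad \omega_0=0.87\ \mathrm{eV}\,\frac{m_\chi}{\mathrm{MeV}}.\tag{3.2}
$$

Without the cutoff, $\overline v=1.501$ and $\overline{v^3}=4.98$. Eq. (2.13) then implies the same form with $m_*=4.52/(v_0d)$.

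| Target | $d$ | $m_*$, orientation average | $m_*$, any orientation |
|---|---|---|---|
| Silicon | 2.35 Å | 3.3 MeV | 5.2 MeV |
| Diamond | 1.545 Å | 5.0 MeV | 7.9 MeV |

With the charge bins of Ref. [3], interference changes the averaged single-electron rate in silicon ($\omega<4.72$ eV) by at most 2.6% at $m_\chi=10$ MeV. At 20 MeV the change in the one- and two-electron bins ($\omega<8.32$ eV) is below 0.15% on average, and the fixed-orientation bound is 0.9%. In diamond the averaged single-electron rate ($\omega<18.47$ eV) changes by less than 0.3% at 30 MeV.

### B. Band edges at MeV masses

Close to the gap, excitations exist only near a few crystal momenta $\mathbf k_0$, so the DM must supply one of the vectors $\mathbf Q=\mathbf k_0+\mathbf G$. If $v_Q$ is the largest DM velocity component along $\mathbf Q$, this requires $Qv_Q>\omega$ and

$$
m_\chi>\frac{Q^2}{2(Qv_Q-\omega)}.\tag{3.3}
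$$

The single-ion formula requires only $m_\chi>2\omega/v_{\max}^2$. The statements below refer to the limit $\omega\to E_g$ and to leading order in the vibrations. Phonon emission relaxes momentum conservation at relative order $(Qu)^2$, about $10^{-2}$ at $Q=4$ keV.

In GaAs, $E_g=1.52$ eV, $\mathbf k_0=0$ and the lattice constant is $a=5.653$ Å. The single-ion threshold is 0.46 MeV. However, the $\{111\}$ vectors ($G=3.80$ keV) become accessible only at 0.87 MeV, and the $\{200\}$ vectors ($4.39$ keV) at 0.98 MeV.

Between these last two masses the electronic structure drops out of the ratio. Let $\bar D$ be the matrix $D$ restricted to one unit cell. In the limit considered, each $\mathbf G$ contributes $\xi^\dagger\bar D\,\xi$, by Eq. (A3). Site symmetry makes the diagonal blocks of $\bar D$ isotropic, and time reversal makes the off-diagonal blocks real. For a $\{111\}$ vector the two sublattices have relative phase $\pm i$, so the cross term vanishes and $\xi^\dagger\bar D\,\xi=G^2\,\mathrm{Tr}\bar D/3$. Hence

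$$
\frac{\mathcal R}{\mathcal R_0}=\frac{(2\pi)^3}{\Omega}\,\frac{\sum_{\mathbf G\in\{111\}}G^2\,w(\mathbf G)}{\int d^3q\,q^2w(\mathbf q)}.\tag{3.4}
$$

At $m_\chi=1$ MeV and for a heavy mediator, Eq. (3.1) gives $h(G)/\int q^3h\,dq\approx2.0\times10^{-3}\ \mathrm{keV}^{-4}$. With $(2\pi)^3/\Omega=42.2\ \mathrm{keV}^3$, the orientation average of Eq. (3.4) is about 0.2. The $\{200\}$ vectors add less than 0.01.

If the DM wind lies along a cube axis, then $v_Q\le v_{\rm esc}+v_e/\sqrt3$ for all $\{111\}$ vectors, and their threshold moves to 1.02 MeV. For $0.87<m_\chi/\mathrm{MeV}<0.98$, the edge rate therefore vanishes with the wind along $\langle100\rangle$ but not along $\langle111\rangle$. This resembles the Bragg modulation of solar axion signals [16]. It is absent from the single-ion treatment, where only the quadrupole of the response contributes to the modulation [9], and cubic symmetry forbids a quadrupole.

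In silicon, $E_g=1.12$ eV and $\mathbf k_0=(0.85,0,0)$ in units of $2\pi/a=2.283$ keV. Eq. (3.3) raises the edge threshold from 0.34 to 0.48 MeV. At 1 MeV the largest momentum transfer is 4.69 keV, so only six vectors are accessible:

$$
(0.85,0,0),\qquad(-1.15,0,0),\qquad(-0.15,\pm1,\pm1).
$$

For the last four, the relative sublattice phase is $+i$ when the two signs agree and $-i$ otherwise. With $\mathbf n=(0,1,1)$, the vector $(\mathbf n,-i\mathbf n)$ is then orthogonal to all six $\xi(\mathbf Q)$, so $\lambda_{\min}[M(\mathbf k_0)]=0$. At 1 MeV, knowledge of $\mathcal F(\omega)$ alone guarantees no signal at the silicon edge, and Eq. (2.7) is needed.

## IV. Summary and conclusions

We have replaced the incoherent approximation for the Migdal effect by two-sided bounds that hold for any electronic response. For heavy mediators they establish the single-ion spectrum of Refs. [3–6] with an explicit error proportional to $m_\chi^{-4}$. For light mediators, momentum transfers of a few keV remain important at all masses, and in general the error falls only logarithmically. Near 1 MeV, conservation of crystal momentum changes the threshold, size and directional dependence of the band-edge signal.

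The bounds concern interference only. They do not cover errors in the dielectric matrix or higher-order corrections to Eq. (2.1). We have also not computed $\mathcal F(\mathbf q,\omega)$ from first principles. Energy-integrated limits at a few MeV, or precise limits for light mediators, require that step. It uses the same dielectric matrix that was computed in Ref. [3].

## Appendix: Derivation of the rate and the bounds

### 1. Periodic crystal

Let $\rho_{\mathbf Q}=\sum_je^{i\mathbf Q\cdot\mathbf r_j}$ be the electron density. In a crystal of volume $V=N_c\Omega$,

$$
V_{eN}=-\frac1V\sum_{I,\mathbf Q}\frac{4\pi Z_{\rm ion}\alpha}{Q^2}\,\rho_{\mathbf Q}\,e^{-i\mathbf Q\cdot\mathbf x_I}.
$$

The sum over cells in Eq. (2.1) restricts $\mathbf Q$ to $\mathbf k+\mathbf G$:

$$
\sum_Ie^{i\mathbf q\cdot\mathbf x_I}\mathbf q\cdot\mathbf f_{In}=-\frac{4\pi iZ_{\rm ion}\alpha}{\Omega}\sum_{\mathbf G}\frac{\mathbf q\cdot\mathbf Q}{Q^2}\,b(\mathbf q-\mathbf Q)\,\langle n|\rho_{\mathbf Q}|0\rangle .\tag{A1}
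$$

We square this and use the fluctuation–dissipation relation

$$
\frac1V\sum_n\langle0|\rho^\dagger_{\mathbf Q}|n\rangle\langle n|\rho_{\mathbf Q'}|0\rangle\,\delta(\omega-\omega_n)=\frac{QQ'}{4\pi^2\alpha}\,\mathrm{Im}\big[-\tilde\epsilon^{-1}_{\mathbf G\mathbf G'}\big].\tag{A2}
$$

The result is $4\alpha Z_{\rm ion}^2N_Tq^2\mathcal F(\mathbf q,\omega)/3\Omega$, which gives Eq. (2.6). The same steps for one nucleus at the origin give $\mathrm{tr}\,D_{II}=4\alpha Z_{\rm ion}^2\mathcal F(\omega)/\Omega$. Eq. (2.4) is then exactly the rate of Ref. [3].

For any lattice-periodic $D$, with cells at $\mathbf L$ and $\mathbf L'$, write

$$
D_{\mathbf L\nu,\mathbf L'\nu'}=\int_{\rm BZ}\frac{\Omega\,d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot(\mathbf L-\mathbf L')}D_{\nu\nu'}(\mathbf k).
$$

The matrix $D(\mathbf k)$ is positive semidefinite, and it vanishes unless there are excitations of energy $\omega$ at $\mathbf k$. The sum over nuclei in Eq. (2.3), at fixed $\mathbf q$, equals $N_c\,\xi(\mathbf q)^\dagger D(\mathbf k)\,\xi(\mathbf q)$. Therefore

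$$
\frac{\mathcal R}{\mathcal R_0}=\frac{\int_{\rm BZ}d^3k\,\mathrm{Tr}[D(\mathbf k)M(\mathbf k)]}{\int_{\rm BZ}d^3k\,\mathrm{Tr}\,D(\mathbf k)},\tag{A3}
$$

and Eq. (2.9) follows. Either extreme is approached by concentrating $D(\mathbf k)$ on the corresponding eigenvector near the corresponding $\mathbf k$. For isotropic $w$, averaging this $D$ over the crystal symmetries and time reversal leaves the ratio unchanged.

### 2. The pair kernel

We have $\|K(-\mathbf x)\|=\|K(\mathbf x)\|$ and $|\mathbf f_{In}^\dagger K\,\mathbf f_{Jn}|\le\frac12\|K\|(|\mathbf f_{In}|^2+|\mathbf f_{Jn}|^2)$. Summing over $n$ and $I\ne J$ in each nuclear configuration gives

$$
|\mathcal R-\mathcal R_0|\le\mathcal C\,\Big\langle\sum_I\mathrm{tr}\,D_{II}\sum_{J\ne I}\|K(\mathbf x_J-\mathbf x_I)\|\Big\rangle .\tag{A4}
$$

For $w=h/2q$ we have $K_{ab}=-\partial_a\partial_bY(x)$. With $\theta=q\,d/dq$,

$$
Y(x)=\frac{2\pi}x\int_0^\infty h\sin(qx)\,dq=\frac{2\pi}{x^2}\int_0^\infty\cos(qx)\,\theta h\,\frac{dq}q .
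$$

The eigenvalues of $K$ are $K_T=-Y'/x$, twice, and $K_L=-Y''$. After an integration by parts, $x\,d/dx$ acting on the last integral becomes $-\theta$ acting on $\theta h$. Hence

$$
K_T=\frac{2\pi}{x^4}\int\cos(qx)\,\theta(\theta+2)h\,\frac{dq}q,\qquad
K_L=-\frac{2\pi}{x^4}\int\cos(qx)\,\theta(\theta+2)(\theta+3)h\,\frac{dq}q .\tag{A5}
$$

Since $(\theta+2)(\theta+3)h=(q^3h)''/q$, we find $|K_L|\le2\pi\mathcal N/x^4$, where $\mathcal N=\mathrm{Var}[(q^3h)''/q]$. The operator $(\theta+3)^{-1}g=q^{-3}\int_0^qp^2g(p)\,dp$ has norm $1/3$ on $L^1(dq/q)$, so $|K_T|\le2\pi\mathcal N/3x^4$. Inserting $\|K\|\le2\pi\mathcal N/x^4$ in Eq. (A4) and dividing by Eq. (2.4) proves Eq. (2.11).

For the lattice sum we use the values of $\sum r^{-4}$ at unit nearest-neighbor distance [17]: 16.5323 (sc), 22.6387 (bcc) and 25.3383 (fcc). In the diamond structure an atom's own sublattice is fcc with spacing $\sqrt{8/3}\,d$. The other sublattice is half of the body centers of a cubic lattice of edge $2d/\sqrt3$, and the remaining half is its image under inversion. Thus

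$$
\Lambda d^4=\tfrac9{64}(25.3383)+\tfrac12\big[22.6387-\tfrac9{16}(16.5323)\big]=10.233 .
$$

### 3. Dependence on the DM mass

We take $P$ continuous, with $P$ and $vP'$ of bounded variation and vanishing at $v=0$ and beyond $v_{\max}$. Put $v_*=\sqrt{2\omega/m_\chi}$, $q=m_\chi v_*e^y$ and $t=\tanh y$. The argument of $\eta$ is then $v=v_*\cosh y$, and $\theta=d/dy$. For a heavy mediator $\theta h=-tP$, so

$$
(\theta+2)(\theta+3)h=6\eta-(1+5t-t^2)P-t^2\,vP' .\tag{A6}
$$

As $y$ runs over the real line, $v$ covers $(v_*,\infty)$ twice. The factor $1+5t-t^2$ increases from $-5$ to $5$, and $t^2$ has variation 2. We use

$$
\mathrm{Var}[g_1g_2]\le\sup|g_1|\,\mathrm{Var}[g_2]+\sup|g_2|\,\mathrm{Var}[g_1],
$$

together with $\sup|g|\le\frac12\mathrm{Var}[g]$ for $g=P$ and $g=vP'$. The three terms of Eq. (A6) then have variations at most $12\eta(0)$, $15\,\mathrm{Var}[P]$ and $3\,\mathrm{Var}[vP']$.

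At speed $v>v_*$, the momentum transfer lies between $q_\pm=m_\chi(v\pm v')$, where $v'=\sqrt{v^2-v_*^2}$. Using $v^2+v'^2\ge2vv'$,

$$
\int q^3h\,dq=2m_\chi^4\int_{v_*}^\infty P\,v'(v^2+v'^2)\,dv\;\ge\;4m_\chi^4\big(\overline{v^3}-v_*^2\,\overline v\big).\tag{A7}
$$

This proves Eq. (2.12).

For a light mediator we may take $h=\eta/q^4$. Its support lies in $q\ge\omega/v_{\max}$, so the same product rule bounds $\mathcal N$ independently of $m_\chi$. The denominator is $\int(P/v)\ln(q_+/q_-)\,dv=\eta(0)\ln m_\chi+O(1)$.

### 4. Optimality

The Fourier coefficients of the blocks of $M(\mathbf k)$ are the matrices $K(\mathbf x)/\kappa$, where $\mathbf x$ runs over the separations of the sites. For isotropic $w$ it follows that

$$
\sup_{\mathbf k}\|M(\mathbf k)-1\|\ge|K_T(d)|/\kappa .\tag{A8}
$$

Since $\kappa$ grows as $m_\chi^4$ for a heavy mediator and as $\ln m_\chi$ for a light one, it remains to show that $K_T(d)$ has a nonzero limit.

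For a heavy mediator, split the first integral in Eq. (A5) at $q=m_\chi v_*$. The halo of Eq. (3.1) has $P,\ |vP'|\le\mathrm{const}\cdot v^2$, so dominated convergence applies to $\theta(\theta+2)h$ on each part. On the upper part we rescale $q$ by $m_\chi$, and the integral tends to zero by the Riemann–Lebesgue lemma. The lower part gives

$$
K_T(d)\to\frac{2\pi}{d^4}\int\cos(qd)\,\theta(\theta+2)\,\eta(\omega/q)\,\frac{dq}q .
$$

This tends to $4\pi\eta(0)/d^4$ as $\omega\to0$.

For a light mediator, dominated convergence in $K_T=2\pi\int q^3h\,[j_1(qx)/qx]\,dq$ gives

$$
K_T(d)\to2\pi\int\eta(\omega/q)\,\frac{j_1(qd)}{qd}\,\frac{dq}q .
$$

This tends to $+\infty$ as $\omega\to0$.

Both limits are real-analytic in $\omega>0$. To see this, integrate over $p=q/\omega$. Any bounded range of $p$ gives an analytic function of $\omega$. At large $p$, $\eta(1/p)$ is an entire function of $1/p$, so the contours of the terms $e^{\pm ip\omega d}$ can be turned toward $\pm i\infty$, where they converge exponentially. Neither limit vanishes identically, so its zeros are isolated.

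### 5. Fixed orientation

Put $\ell=1/(m_\chi v_0)$, $\mathbf z=-\mathbf v_e/v_0$ and $r^2=s^2+\ell^2$. For the Maxwellian halo,

$$
w=\frac{e^{-(\omega/qv_0+q\ell/2-\hat{\mathbf q}\cdot\mathbf z)^2}}{\sqrt\pi\,v_0\,q}
=\frac{e^{-\omega\ell/v_0}}{2\pi v_0}\int_{-\infty}^\infty ds\;e^{i\omega s/v_0-i\mathbf q\cdot\mathbf z(s+i\ell)-r^2q^2/4},
$$

as one checks by doing the Gaussian integral over $s$. Integrating first over $\mathbf q$ gives

$$
K_{ab}(\mathbf x)=\frac{4\sqrt\pi}{v_0}\,e^{-\omega\ell/v_0}\int\frac{ds}{r^5}\,e^{i\omega s/v_0}\,(2\delta_{ab}-4X_aX_b)\,e^{-\mathbf X\cdot\mathbf X}.\tag{A9}
$$

Here $\mathbf X=\mathbf X_1-i\mathbf X_2$, with $\mathbf X_1=(\mathbf x-\mathbf zs)/r$ and $\mathbf X_2=\mathbf z\ell/r$.

We use $2+4t\le12e^{-5/6}e^{t/3}$ with $t=X_1^2+X_2^2$, and $X_1^2\ge\frac23x^2/r^2-2z^2s^2/r^2$. The norm of $(2\delta_{ab}-4X_aX_b)e^{-\mathbf X\cdot\mathbf X}$ is then at most

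$$
12e^{-5/6}\,e^{-2X_1^2/3+4X_2^2/3}\le12e^{-5/6}\,e^{4z^2/3}\,e^{-4x^2/9r^2}.
$$

With $y=\ell^2/r^2$ and $\beta=4x^2/9\ell^2$,

$$
\int\frac{ds}{r^5}\,e^{-4x^2/9r^2}=\frac1{\ell^4}\int_0^1\frac{y\,e^{-\beta y}}{\sqrt{1-y}}\,dy\le\frac{1+8e^{-2}}{\ell^4\beta^2}.
$$

The last step uses $(1-y)^{-1/2}\le1+y(1-y)^{-1/2}$ and $(\beta y)^2e^{-\beta y}\le4e^{-2}$. Altogether $\|K(\mathbf x)\|\le390\,e^{4z^2/3}/(v_0x^4)$. Eqs. (A4), (2.4) and (A7) now give Eq. (2.13).

### 6. Band-limited weights

If $w$ is replaced by $W_\pm$, the kernel $K$ is continuous and vanishes for $|\mathbf x|\ge d$. All terms with $I\ne J$ then drop out, so $\mathcal R[W_\pm]=\mathcal R_0[W_\pm]$. The weight multiplies a sum of squared amplitudes, so $\mathcal R[W_-]\le\mathcal R[w]\le\mathcal R[W_+]$. This proves Eq. (2.14).

For the exact problem, let $\Psi$ be the initial state of all electrons and nuclei, with nucleus $I$ confined to a region $B_I$. For any final state $\Psi'$, the matrix element $\langle\Psi'|e^{i\mathbf q\cdot\mathbf x_I}|\Psi\rangle$ is the Fourier transform of a finite complex measure $\mu_I$ supported in $B_I$. For an integrable band-limited $W$ with Fourier transform $\widehat W$, the cross term between $I$ and $J$ is

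$$
\iint\widehat W(\mathbf y-\mathbf x)\,d\mu_I^*(\mathbf x)\,d\mu_J(\mathbf y)=0,
$$

because $B_I$ and $B_J$ are at least $d$ apart. The same positivity argument applies to each final state, with $w$ evaluated at the total deposited energy.

To obtain Eq. (2.15) we use the theorem of Holt and Vaaler [15] with $\nu=3/2$. For each real $x_0$ there are real entire functions $S$ and $T$, of exponential type at most 2, such that

$$
S(x)\le\mathrm{sgn}(x-x_0)\le T(x),\qquad \tfrac12\int_{-\infty}^\infty(T-S)\,x^4\,dx=U(x_0).
$$

Apply this with $x=qd/2$ to both terms of $\frac12[\mathrm{sgn}(q+Q)-\mathrm{sgn}(q-Q)]$, and take even parts. We obtain even functions $W_\pm$ of type at most $d$ that enclose the indicator of $[-Q,Q]$, with

$$
\int_0^\infty(W_+-W_-)\,q^4\,dq=(2/d)^5\,U(Qd/2).
$$

Their three-dimensional transforms, $(2\pi/x)\int_{-\infty}^\infty qW_\pm\sin(qx)\,dq$, vanish for $x\ge d$ by the Paley–Wiener theorem.

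Let $\Phi(q)\ge0$ be the angular average of the coherent squared amplitude divided by its single-ion value, so that $\mathcal R/\mathcal R_0=\int q^3h\,\Phi\,dq\big/\int q^3h\,dq$. By Eq. (2.14), both $\int_0^Qq^4\Phi\,dq$ and $Q^5/5$ lie between the two numbers $\int_0^\infty W_\pm q^4dq$. Hence

$$
\Big|\int_0^Qq^4(\Phi-1)\,dq\Big|\le(2/d)^5\,U(Qd/2).\tag{A10}
$$

Integrating by parts against $h/q$ gives Eq. (2.15).

Finally, $U(0)=45\pi$ and $U(x)\sim\pi x^4$ at large $x$, while $\omega/v\le q_-$ and $q_+\le2m_\chi v$. For a heavy mediator, the numerator of Eq. (2.15) is therefore $O(m_\chi^3)$ for any halo with bounded speeds. By Eq. (A7) the denominator grows as $m_\chi^4$.
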